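\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Uniformly proper actions and embeddings into hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kropholler and Vankov constructed groups $H_W$, indexed by sets of integers, that act uniformly properly on hyperbolic spaces. We prove their conjecture: $H_W$ is virtually torsion-free if and only if it embeds in a hyperbolic group, if and only if $W$ is periodic. The same method gives a group of type $F$ that acts freely on a hyperbolic graph of bounded valence and embeds in no hyperbolic group.
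\end{abstract}

\section{Introduction}

A subgroup of a hyperbolic group acts on the Cayley graph of the ambient group. This action is usually not cocompact, but it has the following property, studied by Coulon and Osin \cite{coulonosin}.

\begin{definition}
	An isometric action of a group $G$ on a metric space $X$ is {\em uniformly proper} if, for each $r>0$,
	$$\sup_{x\in X}\,|\{g\in G\mid d(x, gx)\leq r\}|<\infty.$$
\end{definition}

Coulon and Osin asked whether every group with a uniformly proper action on a hyperbolic space is a subgroup of a hyperbolic group. Kropholler's uncountable family of groups of type $FP_2$ \cite{kropholler} shows that the answer is no. Kropholler and Vankov \cite{kv} then gave a simpler uncountable family $H_W$, and proved that at most countably many of its members are virtually torsion-free. These are counting arguments. They do not say which members are the exceptions, and they cannot produce a finitely presented example.

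The groups $H_W$ are built from a finitely generated, infinitely presented subgroup $H$ of a hyperbolic group. Among the relators of $H$ is a sequence $(r_n)_{n\in\Z}$, and $H_W$ is the result of raising $r_n$ to a fixed prime power $r_n^p$ for each $n\in W$. Call $W\subset\Z$ {\em periodic} if $W+k=W$ for some $k\geq 1$. Our first result determines the exceptions exactly.

\begin{theorem}\label{mainthm}
	For $W\subset \Z$, the following are equivalent.
	\begin{enumerate}
		\item The set $W$ is periodic.
		\item The group $H_W$ is virtually torsion-free.
		\item The group $H_W$ is linear over a field of characteristic zero.
		\item The group $H_W$ embeds in a hyperbolic group.
		\item Some finite index subgroup of $H_W$ embeds in a hyperbolic group.
	\end{enumerate}
	Moreover, $H_W$ is residually finite if and only if $W$ is a union of periodic sets.
\end{theorem}

The equivalence of (1), (2) and (4) is Conjecture 1.3 of \cite{kv}, where it is observed that (1) implies the other two. The uncountable family in \cite{kv} consists of the $H_W$ with $W$ a set of positive integers. Hence exactly one group in that family, namely $H_\emptyset=H$, is virtually torsion-free or embeds in a hyperbolic group. Changing a single relator destroys both properties.

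A hyperbolic group that is not residually finite was recently constructed in \cite{openai}. By \cite{kapovichwise}, it follows that some hyperbolic groups are not virtually torsion-free. So the failure of (2) is not in itself an obstruction to (4). We find an obstruction by twisting a supposed embedding by powers of an automorphism and passing to a limit. It also applies to groups with the strongest finiteness property. Recall that a group is of {\em type $F$} if it has a finite classifying space.

\begin{theorem}\label{typeF}
	There is a group $P$ of type $F$ that acts freely on a hyperbolic graph of bounded valence, such that no finite index subgroup of $P$ embeds in a hyperbolic group.
\end{theorem}

Such an action is uniformly proper. As far as we know, $P$ is the first finitely presented counterexample to the question of Coulon and Osin. It also bears on Gromov's question of whether groups of type $F$ without Baumslag--Solitar subgroups are hyperbolic. The counterexample of Italiano, Martelli and Migliorini \cite{imm} is a subgroup of a hyperbolic group. Gardam, Kielak and Logan \cite[Section 1]{gkl} raise the possibility of a stronger counterexample that embeds in no hyperbolic group, and $P$ is one.

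Several of the ideas have antecedents. For generalised Bestvina--Brady groups, finite quotients are related to periodicity in \cite{vankov, learyvankov}, and Section 3 is modelled on those results. Imposing a relation on a normal subgroup of a hyperbolic group, without imposing its conjugates under the larger group, is the idea of \cite{coulonosin}. Our treatment of homomorphisms to hyperbolic groups rests on the methods of Paulin, Rips and Sela.

Section 2 recalls the groups $H_W$, and Section 3 studies their finite quotients. Section 4 establishes the obstruction. We apply it to complete the proof of \cref{mainthm} in Section 5, and to prove \cref{typeF} in Section 6.

\section{Branched covers and the groups $H_W$}

We recall the construction of \cite{kv}, which builds on \cite{lodha}. Let $\Gamma$ be a finite bipartite graph with parts $A=A^+\sqcup A^-$ and $B=B^+\sqcup B^-$. We require that $\Gamma$ has girth at least $6$, and that each of the four full subgraphs $\Gamma(A^s\sqcup B^t)$ is a cycle. Everything below holds for any such graph.

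For an example, take $A^\pm$ and $B^\pm$ to be copies of $\Z/9\Z$, and join $a\in A^s$ to $b\in B^t$ when $a-b\in D_{st}$, where\footnote{The arXiv version of \cite{kv} has $D_{-+}=\{0,2\}$. This appears to be a misprint, since $1\in A^+$, $0\in B^+$, $2\in A^-$, $1\in B^-$ would then form a $4$-cycle.}
$$D_{++}=\{0,1\},\qquad D_{+-}=D_{-+}=\{0,-2\},\qquad D_{--}=\{1,2\}.$$
The four subgraphs are cycles because $1$ and $2$ are units modulo $9$. Suppose that distinct $a,a'\in A$ have a common neighbour $b$. If they lie in the same half of $A$, then $a-a'$ is $\pm1$ for $b$ in one half of $B$, and $\pm2$ for $b$ in the other. If $a\in A^+$ and $a'\in A^-$, then $a-a'\in\{0,1,2,3\}$ for $b\in B^+$, and $a-a'\in\{5,6,7,8\}$ for $b\in B^-$. In each case $a$ and $a'$ determine $b$, so there are no $4$-cycles.

Let $\Lambda_A$ have vertices $a^+,a^-$, joined by one edge for each element of $A$, with the edges in $A^s$ pointing towards $a^s$. Define $\Lambda_B$ in the same way. Let $X\subset\Lambda_A\times\Lambda_B$ consist of the $1$-skeleton and the squares indexed by edges of $\Gamma$. Every vertex of $X$ has link $\Gamma$. The orientations give maps from $\Lambda_A$ and $\Lambda_B$ to $\R/\Z$, whose sum induces a homomorphism $\pi_1(X)\to\Z$ with image $2\Z$.

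Let $Z$ be the connected cover of $X$ corresponding to the kernel. It carries a Morse function $h\colon Z\to\R$ in the sense of \cite{bbmorse}, and its deck group has a generator $\tau$ that raises $h$ by $2$. The vertices above $(a^+,b^+)$ are $v_n=\tau^n(v_0)$ for $n\in\Z$, and we normalise so that $h(v_n)=2n$. A vertex above $(a^s,b^t)$ has descending link $\Gamma(A^s\sqcup B^t)$ and ascending link $\Gamma(A^{-s}\sqcup B^{-t})$.

Fix a prime $p$ and a homomorphism $\theta\colon\pi_1(\Gamma)\to\Z/p\Z$ that is non-trivial on each of the disjoint cycles $\Gamma(A^+\sqcup B^+)$ and $\Gamma(A^-\sqcup B^-)$. Let $\bar\Gamma$ be the corresponding $p$-fold cover.

\begin{definition}
	Let $W\subset\Z$. For each $n\in W$, delete a small open ball about $v_n$ from $Z$, and attach disks to its boundary $\Gamma$ along loops generating $\ker\theta$. The fundamental group of the resulting space is $H_W$.
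\end{definition}

Equivalently, $H_W$ is the fundamental group of a complex of groups over $Z$ whose only non-trivial local groups are copies of $\Z/p\Z$ at the $v_n$ with $n\in W$. Its local developments have links $\Gamma$ or $\bar\Gamma$, so it is non-positively curved and hence developable \cite[III.$\mathcal C$.4.17]{bh}. As in \cite[Section 4]{kv}, we obtain an action of $H_W$ on a CAT(0) square complex $Y_W$ with quotient $Z$. For $n\in W$, each vertex above $v_n$ has link $\bar\Gamma$ and stabiliser of order $p$. Up to conjugacy, this stabiliser is the image of the fundamental group of the link of $v_n$. Away from these vertices, the action is free and $Y_W\to Z$ is a covering map.

All links have girth at least $6$. Replacing the squares by regular hyperbolic quadrilaterals with angles $\pi/3$ therefore makes $Y_W$ a CAT($-1$) space, so $Y_W$ is hyperbolic. Valences and orders of stabilisers are bounded, so the action is uniformly proper.

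We will view every $H_W$ as a quotient of the fully branched group $H_\Z$. Lift $\tau$ to an automorphism $t$ of $Y_\Z$, and define $\phi\in\operatorname{Aut}(H_\Z)$ by $\phi(x)=txt^{-1}$. Let $r_0$ generate the stabiliser of a vertex above $v_0$. Then $r_n=\phi^n(r_0)$ generates the stabiliser of a vertex above $v_n$. Let $N_W$ be the normal closure of $\{r_n\mid n\notin W\}$ in $H_\Z$.

Restoring the ball about $v_n$ kills $r_n$, so van Kampen's theorem gives $H_W=H_\Z/N_W$. Also $Y_W=Y_\Z/N_W$, since both are the completion of the same cover of $Z\smallsetminus\{v_n\mid n\in\Z\}$. From the definitions and the description of stabilisers, we have
\begin{equation}\label{eq:basic}
	\phi^j(N_W)=N_{W+j},\qquad\text{and}\qquad r_n\in N_W\iff n\notin W.
\end{equation}

\begin{lemma}\label{lem:fg}
	The group $H_W$ is finitely generated. The images in $H_W$ of the elements $r_n$ with $n\in W$ are pairwise non-conjugate.
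\end{lemma}
\begin{proof}
	Lift $h$ to $Y_W$. By the choice of $\theta$, all ascending and descending links are connected. So a level set is connected by \cite[Corollary 2.6]{bbmorse}. The group $H_W$ acts on it properly and cocompactly, and so is finitely generated.

	For $n\in W$, the fixed set of $r_n$ in $Y_W$ is convex and consists of vertices. It is therefore a single vertex, of height $2n$. Since $H_W$ preserves heights, the second claim follows.
\end{proof}

The next lemma is the known direction of the conjecture.

\begin{lemma}[\cite{kv}]\label{lem:periodic}
	Suppose that $W+k=W$ with $k\geq 1$. Then $H_W\rtimes_{\phi^k}\Z$ is hyperbolic and linear over $\Z$. In particular, it is residually finite and virtually torsion-free.
\end{lemma}
\begin{proof}
	By \eqref{eq:basic}, $t^k$ normalises $N_W$. The semidirect product thus acts on $Y_W$ with finite stabilisers and compact quotient $Z/\langle\tau^k\rangle$. So it is hyperbolic, virtually special by \cite{agol}, and linear over $\Z$ by \cite{haglundwise}.
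\end{proof}

We also need to know that $H_W$ depends continuously on $W$.

\begin{definition}
	A sequence of homomorphisms with domain $K$ is {\em stably injective} if each non-trivial element of $K$ lies in only finitely many of their kernels.
\end{definition}

\begin{lemma}\label{lem:converge}
	Let $W_1,W_2,\dots$ be subsets of $U\subset\Z$, such that each element of $U$ lies in $W_i$ for all large $i$. Then the sequence of quotient maps $H_U\to H_{W_i}$ is stably injective.
\end{lemma}
\begin{proof}
	The map $Y_U\to Y_{W_i}$ is a local isometry, except at the vertices above $v_n$ with $n\in U\smallsetminus W_i$. Let $g\in H_U$ be non-trivial, and choose $y\in Y_U$ with $gy\neq y$. The geodesic $[y,gy]$ contains finitely many vertices, so it avoids the exceptional ones when $i$ is large. Its image is then a local geodesic in the CAT(0) space $Y_{W_i}$, and so has distinct endpoints. Thus $g$ survives in $H_{W_i}$.
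\end{proof}

\section{Finite quotients and periodicity}

The automorphism $\phi$ restricts how the elements $r_n$ can behave in a finite quotient.

\begin{lemma}\label{lem:finite}
	If $M\leq H_\Z$ has finite index, then $\phi^k(M)=M$ for some $k\geq1$. Consequently, the set $W(M)=\{n\mid r_n\notin M\}$ is periodic.
\end{lemma}
\begin{proof}
	Being finitely generated, $H_\Z$ has finitely many subgroups of each finite index, and $\phi$ permutes them. If $\phi^k(M)=M$, then $r_n\in M$ if and only if $r_{n+k}\in M$.
\end{proof}

\begin{proposition}\label{prop:vtf}
	If $H_W$ is virtually torsion-free, then $W$ is periodic.
\end{proposition}
\begin{proof}
	Let $M\leq H_\Z$ be the preimage of a torsion-free finite index subgroup of $H_W$. The image of $r_n$ in $H_W$ has order $p$ if $n\in W$, and is trivial otherwise. Hence $W=W(M)$.
\end{proof}

\begin{proposition}\label{prop:rf}
	The group $H_W$ is residually finite if and only if $W$ is a union of periodic sets.
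\end{proposition}
\begin{proof}
	Suppose that $H_W$ is residually finite and $n\in W$. There is a finite index subgroup $M\leq H_\Z$ containing $N_W$ but not $r_n$. Then $n\in W(M)\subset W$, and $W(M)$ is periodic.

	Conversely, suppose that $W$ is a union of periodic sets. Finite unions of periodic sets are periodic, so $W$ is the union of an increasing sequence of periodic sets $W_i$. By \cref{lem:converge}, each non-trivial element of $H_W$ survives in some $H_{W_i}$. These groups are residually finite by \cref{lem:periodic}.
\end{proof}

\section{Homomorphisms to hyperbolic groups}

We count finite groups as virtually cyclic, and all splittings are non-trivial. Recall that a subgroup of a hyperbolic group is virtually cyclic if it is {\em small}, that is, if it has no non-abelian free subgroup.

We begin by stating three known results. The first comes from the construction of Bestvina and Paulin \cite{bestvina, paulin}; for this form see \cite{wr}.

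\begin{theorem}\label{thm:limit}
	Let $K$ be finitely generated and let $\Delta$ be hyperbolic. Suppose that there is a stably injective sequence of pairwise non-conjugate homomorphisms $K\to\Delta$. Then $K$ acts on an $\R$-tree with no global fixed point and with finite-by-abelian arc stabilisers.
\end{theorem}

\begin{theorem}[Guirardel {\cite[Introduction]{guirardel}}]\label{thm:rips}
	Let $K$ be a finitely generated group whose small subgroups are finitely generated. If $K$ acts on an $\R$-tree with no global fixed point and with small arc stabilisers, then $K$ splits over a small subgroup.
\end{theorem}

The third is a special case of the canonical JSJ decomposition of \cite[Theorem 9.5]{gl}. That theorem applies because, in a subgroup of a torsion-free hyperbolic group, maximal abelian subgroups are cyclic and malnormal. It does not require finite presentability.

\begin{theorem}[Guirardel--Levitt]\label{thm:jsj}
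	Let $K$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group. Then $K$ acts cocompactly on a tree $T$ whose edge stabilisers are infinite cyclic and are permuted by $\operatorname{Aut}(K)$. If $T$ is a point, then either $K$ does not split over a cyclic subgroup, or $K$ is the fundamental group of a closed surface.
\end{theorem}

\begin{lemma}\label{lem:eventually}
	Let $K$ be a finitely generated subgroup of a hyperbolic group, and suppose that $K$ does not split over a virtually cyclic subgroup. Let $\Delta$ be hyperbolic and let $\rho_i\colon K\to\Delta$ be a stably injective sequence. Then $\rho_i$ is injective for all large $i$.
\end{lemma}
\begin{proof}
	If not, pass to a subsequence in which no $\rho_i$ is injective. Conjugate homomorphisms have equal kernels, so by stable injectivity each conjugacy class occurs finitely often. We may therefore assume that the $\rho_i$ are pairwise non-conjugate. By \cref{thm:limit,thm:rips}, the group $K$ splits over a small subgroup. This subgroup is virtually cyclic, a contradiction.
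\end{proof}

The next lemma adapts a familiar argument about atoroidal automorphisms of hyperbolic groups; compare the footnote in \cite[Section 3]{grovesmanning}.

\begin{lemma}\label{lem:nosplit}
	Let $G$ be a virtually torsion-free hyperbolic group and let $\chi\colon G\to\Z$ be a homomorphism. Let $K\leq\ker\chi$ be finitely generated, one-ended and not hyperbolic. If $K$ is normalised by some $u\in G$ with $\chi(u)\neq0$, then $K$ does not split over a virtually cyclic subgroup.
\end{lemma}
\begin{proof}
	Let $G_0$ be a torsion-free normal subgroup of finite index in $G$. The hypotheses hold for $G_0$, $K\cap G_0$ and a power of $u$. A splitting of $K$ over a virtually cyclic subgroup would induce a splitting of $K\cap G_0$ over a cyclic subgroup. So we may assume that $G$ is torsion-free.

	Let $T$ be the tree from \cref{thm:jsj}, and suppose that it has an edge, with stabiliser $C$. Conjugation by $u$ permutes the finitely many $K$-conjugacy classes of edge stabilisers. Hence $xu^j$ normalises $C$ for some $x\in K$ and $j\geq1$. The normaliser of $C$ in $G$ contains $C$ with finite index, so $\chi$ vanishes on it. This contradicts $\chi(xu^j)\neq0$.

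	Thus $T$ is a point. A closed surface group with no $\Z^2$ subgroup is hyperbolic, so $K$ is not a closed surface group. Therefore $K$ does not split over a cyclic subgroup.
\end{proof}

Let $L$ be a finitely generated subgroup of a hyperbolic group. Its finite subgroups have bounded order, so it is accessible by Linnell's theorem \cite{linnell}. That is, $L$ acts cocompactly on a tree with finite edge stabilisers, such that each vertex stabiliser is finitely generated and is finite or one-ended. We call the one-ended vertex stabilisers the {\em factors} of $L$.

Every finitely generated one-ended subgroup of $L$ fixes a unique vertex, so the factors are exactly the maximal such subgroups. In particular, $\operatorname{Aut}(L)$ permutes the factors. They fall into finitely many conjugacy classes. We can now state our obstruction.

\begin{theorem}\label{thm:rigid}
	Let $G=L\rtimes_\psi\Z$ be a virtually torsion-free hyperbolic group, with $L$ finitely generated. Let $\rho\colon L\to\Delta$ be a homomorphism to any hyperbolic group. Suppose that $(\rho\circ\psi^{n_i})$ is stably injective for some sequence of integers $(n_i)$. Then the following hold.
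	\begin{enumerate}
		\item The map $\rho$ is injective on every non-hyperbolic factor of $L$.
		\item If $r\in L$ has finite order and its $\psi$-orbit meets infinitely many conjugacy classes of $L$, then $\rho(r)\neq1$.
	\end{enumerate}
\end{theorem}
\begin{proof}
	The automorphism $\psi$ permutes the finitely many conjugacy classes of non-hyperbolic factors. So each such factor is normalised by an element of $G\smallsetminus L$, and by \cref{lem:nosplit} it does not split over a virtually cyclic subgroup. Apply \cref{lem:eventually} to one factor from each class. For large $i$, the map $\rho\circ\psi^{n_i}$ is injective on all of these, and hence on every non-hyperbolic factor. Since $\psi^{n_i}$ permutes the non-hyperbolic factors, (1) follows.

	For (2), note that each $\psi^n(r)$ has finite order, and so lies in a vertex stabiliser. A hyperbolic group, finite or not, has finitely many conjugacy classes of elements of finite order. So the hyperbolic vertex stabilisers account for only finitely many such classes in $L$. It follows that some $\psi^n(r)$ lies in a non-hyperbolic factor $K$. Then $r$ is a non-trivial element of the non-hyperbolic factor $\psi^{-n}(K)$, and (1) applies.
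\end{proof}

\section{Embedding criterion}

To apply \cref{thm:rigid}, we need translates of $W$ that converge to a periodic set. We will obtain them from a chain condition.

A finitely generated group $\Delta$ is {\em equationally Noetherian} if the following holds: for each finitely generated group $K$ and each $S\subset K$, there is a finite $S_0\subset S$ such that every homomorphism $K\to\Delta$ killing $S_0$ kills $S$. Hyperbolic groups are equationally Noetherian, by \cite{sela} in the torsion-free case and \cite{wr} in general. The property clearly passes to finitely generated subgroups, and it passes to finite index overgroups by \cite[Theorem 1]{bmr}.

The use of irreducible components below is borrowed from work on the dynamical Mordell--Lang problem; compare \cite{bgt}.

\begin{lemma}\label{lem:noeth}
	Suppose that $H_W$ is equationally Noetherian, and let $k_0\geq1$. Then there are a positive multiple $k$ of $k_0$, a set $U\supset W$ with $U+k=U$, and a sequence $n_i\in k\Z$, such that each element of $U$ lies in $W-n_i$ for all large $i$.
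\end{lemma}
\begin{proof}
	Let $\pi\colon H_\Z\to H_W$ be the quotient map. For $E\subset\Z$, put
	$$C(E)=\{n\in\Z\mid (E+n)\cap W=\emptyset\}=\{n\in\Z\mid \pi\circ\phi^n(r_m)=1\text{ for all }m\in E\}.$$
	The two descriptions agree by \eqref{eq:basic}. The family $\mathcal C$ of all such sets contains $\Z=C(\emptyset)$, and is closed under intersections and translations.

	Every descending chain $C(E_1)\supset C(E_2)\supset\cdots$ stabilises. Indeed, replacing $E_j$ by $E_1\cup\dots\cup E_j$ does not change $C(E_j)$, so we may assume that the $E_j$ increase, with union $E$. Since $H_W$ is equationally Noetherian, $C(E)=C(E')$ for some finite $E'\subset E$. Then $C(E_j)=C(E)$ as soon as $E_j\supset E'$.

	Call a non-empty member of $\mathcal C$ {\em irreducible} if it is not a finite union of strictly smaller members. By the chain condition, $\Z$ is a finite union of irreducible members $C_1,\dots,C_s$. Any irreducible member is the union of its intersections with the $C_j$, and so lies in one of them. Thus the maximal irreducible members form a non-empty finite set. Translations permute this set. We may therefore choose an irreducible $C$ and a positive multiple $k$ of $k_0$ with $C+k=C$.

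	Let $U_0=\{w-n\mid w\in W,\ n\in C\}$, so that $U_0+k=U_0$. For $m\in U_0$, the set $C\cap C(\{m\})$ is strictly smaller than $C$. By irreducibility, finitely many of these sets cannot cover $C$. So for each $i\geq 1$ there is $c_i\in C$ such that
	$$m+c_i\in W\quad\text{for all }m\in U_0\cap[-i,i].$$
	Pass to a subsequence in which every $c_i$ is congruent modulo $k$ to a single $c\in C$. Set $U=U_0+c$ and $n_i=c_i-c$. As $c\in C$, we have $W\subset U$. If $m\in U$, then $m+n_i=(m-c)+c_i\in W$ for all large $i$.
\end{proof}

\begin{proposition}\label{prop:embed}
	If a finite index subgroup of $H_W$ embeds in a hyperbolic group $\Delta$, then $W$ is periodic.
\end{proposition}
\begin{proof}
	Let $M\leq H_\Z$ be the preimage of this subgroup, so there is a homomorphism $M\to\Delta$ with kernel $N_W$. By \cref{lem:finite}, there is $k_0\geq1$ with $\phi^{k_0}(M)=M$. The group $H_W$ is equationally Noetherian by the results quoted above. Let $k$, $U$ and $(n_i)$ be given by \cref{lem:noeth}. We will show that $W=U$.

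	We have $N_U\leq N_W\leq M$. Let $L=M/N_U$, let $\psi$ be the automorphism of $L$ induced by $\phi^k$, and let $\rho\colon L\to\Delta$ be the induced homomorphism. Then $L$ is finitely generated, and $L\rtimes_\psi\Z$ has finite index in $H_U\rtimes_{\phi^k}\Z$. So $L\rtimes_\psi\Z$ is hyperbolic and virtually torsion-free by \cref{lem:periodic}.

	We also have $W-n_i\subset U-n_i=U$. By \eqref{eq:basic}, the kernel of $\rho\circ\psi^{n_i/k}$ is $N_{W-n_i}/N_U$, which is the kernel of $H_U\to H_{W-n_i}$. So the sequence $(\rho\circ\psi^{n_i/k})$ is stably injective by \cref{lem:converge}.

	Suppose that $m\in U\smallsetminus W$. Then $r_m\in N_W$, so its image $r$ in $H_U$ lies in $L$ and satisfies $\rho(r)=1$. However, $r$ has order $p$, and the elements $\psi^j(r)$ are the images of the $r_{m+jk}$. These are pairwise non-conjugate by \cref{lem:fg}, which contradicts \cref{thm:rigid}(2).
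\end{proof}

\begin{proof}[Proof of \cref{mainthm}]
	By \cref{lem:periodic}, (1) implies (3) and (4). Selberg's lemma shows that (3) implies (2), and clearly (4) implies (5). Each of (2) and (5) implies (1), by \cref{prop:vtf,prop:embed}. The final statement is \cref{prop:rf}.
\end{proof}

\section{An example of type $F$}

We now start from a hyperbolic group with a much better kernel, and impose a single relation on that kernel. The following group is due to Italiano, Martelli and Migliorini \cite{imm}. Groves and Manning \cite[Theorem 1.1]{grovesmanning} showed that it can be chosen to be special, and hence residually finite.

\begin{theorem}\label{thm:imm}
	There are a torsion-free, residually finite hyperbolic group $G$ and a surjection $\chi\colon G\to\Z$ whose kernel $L$ is of type $F$ and is not hyperbolic.
\end{theorem}

Choose $u\in G$ with $\chi(u)=1$, and let $\psi(x)=uxu^{-1}$, so that $G=L\rtimes_\psi\Z$. As $L$ is torsion-free, it is a free product of finitely many of its factors and a finitely generated free group. So some factor $K$ is not hyperbolic.

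Let $\langle g\rangle$ be a maximal cyclic subgroup of $G$ that meets $K$ non-trivially. Then $\chi(g)=0$, so $g\in L$. Since $K$ is malnormal in $L$, we have $g\in K$. For $m\geq1$, let $R$ be the normal closure of $g^m$ in $L$, and let $N$ be its normal closure in $G$. Thus $R\leq N\leq L$.

\begin{lemma}\label{lem:filling}
	For all sufficiently large $m$, the following hold.
	\begin{enumerate}
		\item The group $L/R$ acts on a hyperbolic graph of bounded valence, freely on the vertices.
		\item The group $R$ is free on $\{zg^mz^{-1}\mid z\in T_L\}$, for some left transversal $T_L$ of $\langle g\rangle R$ in $L$.
		\item The group $N$ is free on $\{zg^mz^{-1}\mid z\in T_G\}$, for some left transversal $T_G$ of $\langle g\rangle N$ in $G$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Both $L$ and $G$ act freely on a Cayley graph of $G$, which is hyperbolic and has bounded valence. In both groups, $g$ is loxodromic and $\langle g\rangle$ is the maximal elementary subgroup containing it. For such an action and element, (1) is \cite[Propositions 3.3 and 4.4]{coulonosin}.

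	By \cite[Theorem 6.8]{dgo}, the subgroup $\langle g\rangle$ is hyperbolically embedded in both groups. Sun's Cohen--Lyndon theorem \cite{sun} states the following. If $E$ is hyperbolically embedded in a group $Q$, and $E_0\lhd E$ avoids a certain finite subset of $E\smallsetminus\{1\}$, then the normal closure $\bar E_0$ of $E_0$ in $Q$ is the free product of the groups $zE_0z^{-1}$, where $z$ runs over some left transversal of $E\bar E_0$ in $Q$. Taking $E=\langle g\rangle$ and $E_0=\langle g^m\rangle$ gives (2) and (3).
\end{proof}

By residual finiteness, $g$ has arbitrarily large order in finite quotients of $L$. Choose a finite index normal subgroup $L_0\lhd L$ such that the order $m$ of $g$ in $L/L_0$ is large enough for \cref{lem:filling}, and use this $m$ from now on. Then $\langle g\rangle\cap L_0=\langle g^m\rangle$ and $R\leq L_0$. Define
$$P=L_0/R.$$

\begin{proposition}\label{prop:F}
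	The group $P$ is of type $F$.
\end{proposition}
\begin{proof}
	Let $\Sigma$ be a finite classifying space for $L_0$, and let $J$ be a left transversal of $\langle g\rangle L_0$ in $L$. Then $J$ is finite and $L=L_0J\langle g\rangle$, so the elements $yg^my^{-1}$ with $y\in J$ normally generate $R$ in $L_0$. Attaching a disk to $\Sigma$ along each of them gives a finite complex $\Sigma'$ with fundamental group $P$.

	The universal cover of $\Sigma'$ is obtained from the cover $\Sigma_R$ of $\Sigma$ corresponding to $R$ by attaching one disk for each pair $(xR,y)\in P\times J$. This disk is attached along the $R$-conjugacy class of $(xy)g^m(xy)^{-1}$, which depends only on the coset $xy\langle g\rangle R$.

	We claim that $(xR,y)\mapsto xy\langle g\rangle R$ is a bijection from $P\times J$ to $L/\langle g\rangle R$. It is onto because $L=L_0J\langle g\rangle$. Suppose that $(xR,y)$ and $(x'R,y')$ have the same image. Reducing modulo $L_0$ gives $y=y'$. Then $y^{-1}x^{-1}x'y$ lies in $\langle g\rangle R\cap L_0=R$, so $xR=x'R$.

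	Thus exactly one disk is attached along each element of the free basis in \cref{lem:filling}(2), up to conjugacy. As $\Sigma_R$ is aspherical, it is homotopy equivalent to the rose on this basis. So the universal cover of $\Sigma'$ is homotopy equivalent to a wedge of disks, and is contractible.
\end{proof}

\begin{lemma}\label{lem:escape}
	A non-trivial element of $L$ lies in $\psi^n(R)$ for only finitely many $n\in\Z$.
\end{lemma}
\begin{proof}
	For $z\in T_G$, say that the basis element $zg^mz^{-1}$ of $N$ has {\em level} $\chi(z)$. Let $\sigma_n\colon N\to N$ be the homomorphism that kills the basis elements of level $n$ and fixes the others.

	The subgroup $\psi^n(R)\leq N$ is generated by the elements $xg^mx^{-1}$ with $\chi(x)=n$. Any such $x$ lies in $Nz\langle g\rangle$ for some $z\in T_G$, and then $\chi(z)=n$. So $xg^mx^{-1}$ is conjugate in $N$ to a basis element of level $n$. Hence $\psi^n(R)\leq\ker\sigma_n$. A non-trivial element of $N$ involves finitely many basis elements, so it is fixed by $\sigma_n$ for all but finitely many $n$. The lemma follows.
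\end{proof}

\begin{proof}[Proof of \cref{typeF}]
	By \cref{prop:F}, the group $P$ is of type $F$, and so is torsion-free. It acts freely on the vertices of the graph in \cref{lem:filling}(1). An element inverting an edge would have order $2$, so $P$ acts freely on the whole graph.

	Suppose that a finite index subgroup $M/R$ of $P$ embeds in a hyperbolic group $\Delta$. This gives a homomorphism $\rho\colon M\to\Delta$ with kernel $R$. Since $M$ has finite index in the finitely generated group $L$, there is $k\geq1$ with $\psi^k(M)=M$. The group $M\rtimes_{\psi^k}\Z$ has finite index in $G$, so it is torsion-free and hyperbolic. The kernel of $\rho\circ\psi^{ki}$ is $\psi^{-ki}(R)$, so these maps form a stably injective sequence by \cref{lem:escape}.

	Now restrict to $M$ the action on the tree that defines the factors of $L$. Since $M$ has finite index, this shows that $K\cap M$ is a factor of $M$, and it is not hyperbolic. By \cref{thm:rigid}(1), $\rho$ is injective on $K\cap M$. But $g^m$ is a non-trivial element of $K\cap R$, which is a contradiction.
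\end{proof}

Finally, we record the consequence for Gromov's question.

\begin{corollary}
	There is a group of type $F$ that embeds in no hyperbolic group, although it has no Baumslag--Solitar subgroups and all of its non-trivial elements have cyclic centraliser.
\end{corollary}
\begin{proof}
	The group $P$ is torsion-free and acts uniformly properly on a hyperbolic graph. So every non-trivial element is loxodromic, and the stabiliser of its pair of fixed points at infinity is virtually cyclic \cite[Section 2]{coulonosin}, hence cyclic. This stabiliser contains the centraliser. Moreover, if $b^{-1}a^ib=a^j$ with $a\neq1$ and $i,j\neq0$, then $b$ preserves the pair of fixed points of $a$, so $\langle a,b\rangle$ is cyclic.
\end{proof}

\end{document}
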